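\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\newbound}{\frac1{27}n^5+\frac{26}{27}n^4}

\title{On Partial Permutation Submatrices and Short Killing Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider finitely many $n\times n$ matrices with nonnegative integer entries and joint spectral radius at most one.
Kiefer and Mascle proved that a product of minimum rank and of length at most $(n^5+15n^4)/16$ can be found in polynomial time.
We give a simpler proof, which also lowers the bound to $(n^5+26n^4)/27$.
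In the strongly connected case we fix a set of rows and a set of columns that cut a partial permutation matrix out of every product.
The rank of this submatrix is the sum of its entries, so it can be lowered by linear algebra.
A single greedy loop then finds a product of minimum rank, whether or not that rank is zero.
\end{abstract}

\section{Introduction}\label{sec-intro}

Let $\Sigma$ be a finite alphabet, and let $M:\Sigma\to\N^{n\times n}$, where $n\ge1$, assign a nonnegative integer matrix to each letter.
For a word $w=a_1\cdots a_\ell$ put $|w|:=\ell$ and $M(w):=M(a_1)\cdots M(a_\ell)$; the empty word~$\varepsilon$ is sent to the identity matrix.
The \emph{joint spectral radius} of~$M$ is
\[
 \rho(M)\ :=\ \lim_{\ell\to\infty}\ \max_{w\in\Sigma^\ell}\ \|M(w)\|^{1/\ell}\,,
\]
where any norm may be used, for instance the largest absolute value of an entry.
Call $w$ a \emph{minimum-rank word} if $\rk M(w)\le\rk M(x)$ for all $x\in\Sigma^*$.
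Our subject is the following result.

\begin{theorem}\label{thm-main}
If $M:\Sigma\to\N^{n\times n}$ satisfies $\rho(M)\le1$, then it has a minimum-rank word of length at most $\newbound$.
Such a word can be found in time polynomial in the size of~$M$.
\end{theorem}

With the bound $\frac1{16}n^5+\frac{15}{16}n^4$, this is the main theorem of Kiefer and Mascle~\cite[Theorem~1]{KM}.
Since $n^4\le n^5$, the bound above is never larger than theirs.
The exponent is unchanged, and the purpose of this article is the simpler proof.
It imitates the following special case.

\begin{example}\label{ex-perm}
A \emph{partial permutation matrix} is a zero-one matrix, not necessarily square, with at most one~$1$ in each row and each column.
Let
\[
 M(a)=\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix}
 \quad\text{and}\quad
 M(b)=\begin{pmatrix}0&0&0\\0&1&0\\0&0&1\end{pmatrix}.
\]
Every $M(w)$ is a partial permutation matrix, so its rank is the sum of its entries, a \emph{linear} function of~$M(w)$.
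Consequently, if some suffix lowers the rank of a word, then a suffix of length at most~$n$ does (compare Lemma~\ref{lem-span}).
Here the words $\varepsilon$, $b$, $bab$, $babab$ have ranks $3,2,1,0$.
\end{example}

\subsubsection*{Automata terminology}

We view the indices $Q:=\{1,\dots,n\}$ as the \emph{states} of an automaton in which $M(w)(p,q)$ counts the paths from $p$ to~$q$ labelled by~$w$.
Put $pw:=\{q: M(w)(p,q)>0\}$, and $Pw:=\bigcup_{p\in P}pw$ for $P\subseteq Q$.
The word $w$ \emph{kills}~$p$ if $pw=\emptyset$; otherwise $p$ \emph{survives}~$w$.
The set of survivors is written~$wQ$.
Thus $wQ$ indexes the nonzero rows of~$M(w)$, and $Qw$ indexes its nonzero columns.
A \emph{killing word} is a word with $M(w)=0$.
The automaton is \emph{unambiguous} if every $M(w)$ is a zero-one matrix, and \emph{strongly connected} if for all $p,q$ some word~$w$ has $q\in pw$.
Two distinct states $q,q'$ are \emph{coreachable} if $\{q,q'\}\subseteq pu$ for some $p$ and~$u$, and \emph{mergeable} if $qu\cap q'u\ne\emptyset$ for some~$u$.
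This vocabulary follows~\cite{KM}.

\subsubsection*{Killing words and minimum-rank words}

For arbitrary integer matrices the existence of a zero product is undecidable~\cite{Paterson}.
For nonnegative matrices it is decidable, but without a bound on~$\rho(M)$ a shortest killing word can be exponentially long~\cite{Ryzhikov}.
Carpi~\cite{Carpi} showed that a strongly connected unambiguous automaton of minimum rank $r\ge1$ has a minimum-rank word of length $O(rn^3)$.
Kiefer and Mascle settled the case $r=0$.
Kiefer and Ryzhikov~\cite{KR} later gave faster algorithms for the minimum rank of unambiguous automata without a killing word.

\subsubsection*{Finite codes}

One motivation for Theorem~\ref{thm-main} was Restivo's conjecture on uncompletable words, which for a finite code are the killing words of an unambiguous automaton.
Chandelkar and Chadha~\cite{CC} recently proved a quadratic bound in that setting.
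They also obtain killing words of length at most $4n^2-3n$ for mortal $M$ with $\rho(M)\le1$, provided that each strongly connected component has a state lying on all of its cycles.
Theorem~\ref{thm-main} makes no such assumption, and we know of no earlier proof of a polynomial bound in this generality other than that of~\cite{KM}.

\subsubsection*{What becomes simpler?}

In the strongly connected case, the proof in~\cite{KM} first builds two words $y,z$ such that $Qy$ contains no mergeable pair and $zQ$ contains no coreachable pair.
It then decides whether a killing word exists, using the Perron--Frobenius theorem and a theorem on the polynomial growth of products.
If one exists, it decomposes $M(yz)$ into blocks, studies how words move these blocks, and removes them one at a time.
If none exists, a separate argument is needed.

We keep the words $y,z$ and replace the rest of the argument by one observation.
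For every word~$x$, the submatrix of~$M(x)$ with rows~$Qy$ and columns~$zQ$ is a partial permutation matrix.
Writing $f(x)$ for the sum of its entries, we get
\begin{equation}\label{eq-sandwich}
 \rk M(yxz)\ \le\ f(x)\ \le\ \rk M(x)\,.
\end{equation}
The left inequality turns a small value of the linear function~$f$ into a word of small rank.
The right inequality certifies minimality when no smaller value exists.
The spectral test, the case distinction and the block analysis (Section~2 and Lemmas 14, 15, 17 and~18 of~\cite{KM}) all become unnecessary.

\subsubsection*{Which ideas are borrowed?}

Lemmas \ref{lem-unambiguous} and~\ref{lem-single} below are essentially Lemmas 10--12 of~\cite{KM}; for related constructions of maximal rows see \cite{Carpi,BC}.
Lemma~\ref{lem-yz} uses the procedure of their Lemma~13, with a different starting word and a simpler count, from which the better constant comes.
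Lemma~\ref{lem-span} is the classical span computation of Sch\"utzenberger~\cite{Schutzenberger} and Tzeng~\cite{Tzeng}, which Lemma~16 of~\cite{KM} applies to a single block.
Section~\ref{sub-nsc} is their reduction to strongly connected components, carried out for two parts at a time.
The block structure that underlies~\eqref{eq-sandwich} goes back to C\'esari~\cite{Cesari} (see also~\cite{KR}), and lowering the rank step by step is a standard scheme (see, e.g.,~\cite{AS}).
To our knowledge, inequality~\eqref{eq-sandwich} and the loop built on it are new.

\subsubsection*{Plan of the article}

Section~\ref{sec-proof} proves Theorem~\ref{thm-main}.
All borrowed steps are proved in full, and nothing beyond elementary linear algebra is assumed.

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

Fix $M:\Sigma\to\N^{n\times n}$ with $\rho(M)\le1$.
Section~\ref{sub-sc} treats strongly connected~$M$, and Section~\ref{sub-nsc} removes that assumption.

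\subsection{The Strongly Connected Case}\label{sub-sc}

Throughout this subsection $M$ is strongly connected.
Our goal is the following.

\begin{proposition}\label{prop-sc}
For strongly connected~$M$, a minimum-rank word of length at most $\newbound$ can be found in polynomial time.
\end{proposition}

The hypothesis on~$\rho(M)$ enters only through the first lemma.

\begin{lemma}\label{lem-unambiguous}
Every $M(w)$ is a zero-one matrix.
Moreover, if $p,p'$ are coreachable, $q\in pw$ and $q'\in p'w$, then $q,q'$ are distinct and coreachable.
\end{lemma}
\begin{proof}
If $M(w)(p,q)\ge2$, choose $u$ with $p\in qu$.
Then $M((wu)^j)(p,p)\ge2^j$ for all~$j$, which gives $\rho(M)>1$, a contradiction.
For the second claim let $\{p,p'\}\subseteq su$.
Then $q,q'\in suw$, and $q=q'$ would give $M(uw)(s,q)\ge2$.
\end{proof}

Let $d$ be the largest number of states that are coreachable with any one state, and put $L:=\binom{n+1}2-1=\frac12(n-1)(n+2)$.

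\begin{lemma}\label{lem-single}
For each state~$q$ we can find in polynomial time a word~$v_q$ of length at most~$dL$ that kills all states coreachable with~$q$.
\end{lemma}
\begin{proof}
By strong connectivity, a state $q'\ne q$ is coreachable with~$q$ exactly when $\{q,q'\}\subseteq qu$ for some~$u$.
Such words~$u$ are the labels of the walks from $\{q\}$ to $\{q,q'\}$ in the graph on the one- and two-element subsets of~$Q$ that has an $a$-edge from $R$ to~$S$ whenever $S\subseteq Ra$.
This graph has $L+1$ vertices.
So breadth-first search identifies the coreachable pairs and gives for each a word~$u$ with $|u|\le L$.

Start with $v:=\varepsilon$.
While some $q'$ coreachable with~$q$ survives~$v$, take its word~$u$ and replace $v$ by~$uv$.
We have $quv\supseteq qv\cup q'v$, where $q'v$ is nonempty and, by Lemma~\ref{lem-unambiguous}, disjoint from~$qv$.
So the set $qv$, initially~$\{q\}$, grows strictly at each step.
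Its elements other than~$q$ are coreachable with~$q$, so there are at most $d$ steps.
Let $v_q$ be the final~$v$.
\end{proof}

Concatenating words of this kind, we get rid of all coreachable pairs.

\begin{lemma}\label{lem-yz}
We can find in polynomial time words $y,z$ such that $Y:=Qy$ contains no mergeable pair, $Z:=zQ$ contains no coreachable pair, and both $(|Y|+1)\,|y|$ and $(|Z|+1)\,|z|$ are at most $L(n+2)^3/27$.
\end{lemma}
\begin{proof}
Start with $z:=v_s$, where $s$ is coreachable with $d$ states; this word kills at least $d$ states.
While two coreachable states $p,p'$ survive~$z$, pick $q\in pz$ and replace $z$ by~$zv_q$.
By Lemma~\ref{lem-unambiguous}, all states of $p'z$ are coreachable with~$q$, so $zv_q$ kills~$p'$.
States that were already killed remain so.
Hence the process stops, and if the final~$z$ consists of $t$ words~$v_q$, then $|Z|\le n-d-(t-1)$.
The three numbers $|Z|+1$, $d$, $t$ therefore sum to at most $n+2$, and the inequality of arithmetic and geometric means gives
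\[
 (|Z|+1)\,|z|\ \le\ (|Z|+1)\,d\,t\,L\ \le\ L\,(n+2)^3/27\,.
\]
For~$y$, apply the same construction to the transposed matrices and reverse the resulting word.
Transposition reverses all paths, so it exchanges coreachable with mergeable pairs, and nonzero rows with nonzero columns.
\end{proof}

Fix these $y,z,Y,Z$, put $k:=\min\{|Y|,|Z|\}$, and define
\[
 f(x)\ :=\ \sum_{p\in Y}\sum_{q\in Z}M(x)(p,q)\qquad(x\in\Sigma^*)\,.
\]
The next lemma is the key step.

\begin{lemma}\label{lem-sandwich}
Every word~$x$ satisfies $\rk M(yxz)\le f(x)\le\rk M(x)$ and $f(x)\le k$.
\end{lemma}
\begin{proof}
Let $N$ be the submatrix of~$M(x)$ with rows~$Y$ and columns~$Z$.
Two ones in a row of~$N$ would give a coreachable pair in~$Z$, and two ones in a column would give a mergeable pair in~$Y$.
So $N$ is a partial permutation matrix, and $f(x)=\rk N\le\min\{k,\rk M(x)\}$.
The columns of~$M(y)$ outside~$Y$ and the rows of~$M(z)$ outside~$Z$ are zero.
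Deleting them writes $M(y)M(x)M(z)$ as a product with middle factor~$N$, so $\rk M(yxz)\le\rk N$.
\end{proof}

Because $f(x)$ is linear in~$M(x)$, short words suffice to test whether it is constant.

\begin{lemma}\label{lem-span}
Given a word~$w$ and a number $r\in\{0,\dots,n\}$, we can in polynomial time either find a word~$x$ with $|x|\le n$ and $f(wx)\ne r$, or establish that $f(wx)=r$ for all $x\in\Sigma^*$.
\end{lemma}
\begin{proof}
Let $e$ be the sum of the rows of~$M(w)$ indexed by~$Y$, and put $g(x):=(eM(x),1)\in\Q^{n+1}$.
Then $f(wx)-r$ is a linear function of~$g(x)$, and so is $g(xa)$ for each letter~$a$.
Start with $B:=\{\varepsilon\}$.
While there are $x\in B$ and $a\in\Sigma$ with $g(xa)$ outside the span of~$g(B)$, add $xa$ to~$B$.
Each addition raises the dimension of the span, so there are at most $n$ additions, and all words of~$B$ have length at most~$n$.
By induction on~$|x|$, the final span contains every~$g(x)$.
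Hence it suffices to test $f(wx)=r$ for $x\in B$.
All vectors~$g(x)$ have entries in $\{0,\dots,n\}$, so Gaussian elimination performs the span tests in polynomial time.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-sc}]
Start with $w:=yz$, so that $\rk M(w)\le f(\varepsilon)\le k$ by Lemma~\ref{lem-sandwich}.
In each round put $r:=\rk M(w)$ and apply Lemma~\ref{lem-span}.
\begin{itemize}
\item Suppose it returns~$x$ with $f(wx)\ne r$.
Since $f(wx)\le\rk M(wx)\le r$, we get
\[
 \rk M(ywxz)\ \le\ f(wx)\ <\ r\,.
\]
Replace $w$ by $ywxz$ and begin a new round.
\item Otherwise every word~$x$ satisfies
\[
 r\ =\ f(wx)\ \le\ \rk M(wx)\ \le\ \rk M(x)\,.
\]
So $w$ is a minimum-rank word, and we stop.
\end{itemize}
Each replacement lowers the rank, so there are at most $k\le n$ of them, and the total time is polynomial.
By Lemma~\ref{lem-yz}, the final word satisfies
\[
 |w|\ \le\ (k+1)(|y|+|z|)+kn\ \le\ \frac{(n-1)(n+2)^4}{27}+n^2\ \le\ \frac{n^5+26n^4}{27}\,.
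\]
The two sides of the last inequality differ by $(n^2-1)(19n^2-16n-16)/27$, which is zero for $n=1$ and positive for $n\ge2$.
\end{proof}

\subsection{The General Case}\label{sub-nsc}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We use induction on~$n$.
By Proposition~\ref{prop-sc} we may assume that some state cannot reach all states.
Let $Q_2$ be the set of states it can reach, itself included, and let $Q_1:=Q\setminus Q_2$.
Both sets are nonempty, and no path leads from $Q_2$ to~$Q_1$.
Listing $Q_1$ first, we have
\[
 M(x)=\begin{pmatrix}M_1(x)&*\\0&M_2(x)\end{pmatrix}\qquad(x\in\Sigma^*)\,,
\]
where $M_1,M_2$ are multiplicative and have joint spectral radius at most one.
For $i=1,2$ the induction hypothesis gives a minimum-rank word~$w_i$ for~$M_i$; put $r_i:=\rk M_i(w_i)$.
The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks, so $\rk M(x)\ge r_1+r_2$ for all~$x$.
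On the other hand, if $C$ consists of the $Q_2$-columns of~$M(w_1)$ and $R$ of the $Q_1$-rows of~$M(w_2)$, then
\[
 M(w_1w_2)\ =\ \begin{pmatrix}M_1(w_1)\\0\end{pmatrix}R\ +\ C\begin{pmatrix}0&M_2(w_2)\end{pmatrix},
\]
which has rank at most $r_1+r_2$.
So $w_1w_2$ is a minimum-rank word for~$M$.
Its length is at most $\newbound$, because $|Q_1|^j+|Q_2|^j\le n^j$ for $j=4,5$.
The recursion consists of fewer than $n$ splits, each found by graph search, and at most $n$ applications of Proposition~\ref{prop-sc}.
It therefore runs in polynomial time.
\end{proof}

\end{document}
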